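\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QEDA}{\hfill$\blacksquare$}
\newcommand{\QEDB}{\hfill$\square$}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\begin{document}

\title[Projective normality of pluricanonical series]{On The Projective Normality Of Pluricanonical Series In Dimensions Three To Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective $n$-fold with ample canonical bundle $K$. For $4\leq n\leq 7$ we prove that $lK$ is projectively normal when $l\geq n(n+1)$, and also when $l=n(n+1)-1$ if $X$ is regular. On a regular threefold $l\geq 9$ suffices, and $10K$ is projectively normal on every threefold. These results lower known constants. They do not reach a bound linear in $n$.
\end{abstract}

\section*{Introduction}

By Castelnuovo's theorem, a line bundle of degree at least $2g+1$ embeds a curve of genus $g$ with a normal coordinate ring. In higher dimensions, the first line bundles for which one wants such a statement are the multiples of an ample canonical bundle.

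\noindent{\bf Definition 0.1.} \textit{An ample line bundle $L$ is projectively normal, or satisfies $N_0$, if $H^0(kL)\otimes H^0(L)\to H^0((k+1)L)$ is surjective for all $k\geq 1$.}

Such a line bundle is very ample \cite{Mu}. Mukai's conjecture predicts $N_0$ for $K+mA$ when $A$ is ample and $m\geq n+2$. For $A=K$ it predicts that $lK$ is projectively normal for $l\geq n+3$. The following results bear on this prediction.

\textit{Adjoint series:} Ein and Lazarsfeld \cite{EL} proved the conjecture, with its version for higher syzygies, when $A$ is very ample. Bangere and Lacini \cite{BL} treat the case where $A$ is ample and base point free. For arbitrary ample $A$, Caucci and Park \cite{CP} have given counterexamples in every dimension $n\geq 2$. The canonical bundle is not ample in the examples they construct.

\textit{Freeness:} Fujita's freeness conjecture was proved in dimensions three, four and five in \cite{EL2}, \cite{Ka} and \cite{YZ}. The preprint \cite{Ha} gives a linear bound in all dimensions, and the preprint \cite{Op} gives the conjectured bound. Together with Castelnuovo--Mumford regularity, the conjecture gives $N_0$ for $(n+1)(n+2)K$.

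\textit{Calabi--Yau varieties:} Gallego and Purnaprajna \cite{GP} and Niu \cite{Ni} improve the regularity bound for powers of a base point free bundle. Maps onto varieties of minimal degree appear there as the exceptional case.

\textit{Pluricanonical series:} Mukherjee and Raychaudhury \cite{MR} proved $N_0$ for $l\geq 12$ on threefolds, for $l\geq 24$ on fourfolds, and for $l\geq 35$ on fivefolds with $p_g\geq 1$.

We call $X$ regular if $H^1(\cO_X)=0$. Our result is the following.

\noindent{\bf Theorem.} (See Theorem 4.1) \textit{Let $X$ be a smooth complex projective $n$-fold with $K$ ample. Then $lK$ is very ample and projectively normal in the following ranges.}
\[
\begin{array}{c|ccccc}
n & 3 & 4 & 5 & 6 & 7\\ \hline
X\text{ regular} & l\geq 9 & l\geq 19 & l\geq 29 & l\geq 41 & l\geq 55\\
X\text{ arbitrary} & l=10,\ l\geq 12 & l\geq 20 & l\geq 30 & l\geq 42 & l\geq 56
\end{array}
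\]

No assumption on $p_g$ is made. The cases $n=6,7$ depend on the preprint \cite{Op}. The others use only published results.

\textit{What is not proved:} The real question is whether a bound linear in $n$ suffices, and this paper falls well short of it. The theorem only improves constants. We obtain neither the value $l=n+3$ in any dimension $n\geq 3$ nor a subquadratic bound for large $n$. Even $l=9$ and $l=11$ are left undecided on irregular threefolds. A lower bound is given by \cite[Example 2.5]{MR}, where $(n+1)K$ is not very ample.

\textit{Method:} We restrict multiplication maps to a curve section by a Koszul complex and apply theorems of Green. Part (i) of Lemma 2.1 is the argument of \cite[Lemma 2.1 and Theorem 4.1]{MR}, run for a less positive line bundle. Part (ii) follows the treatment of the borderline case in \cite{G1} and \cite{GP}. We add inequalities between plurigenera that need no canonical sections, and a divisibility argument that excludes images of minimal degree.

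\section{Preliminaries and notations}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq 3$ with canonical bundle $K$. Line bundles are written additively. We put $R_j=H^0(jK)$ and $P_j=\dim R_j$, and we write $R_kR_c$ for the image of $R_k\otimes R_c$ in $R_{k+c}$.

Two results of Green describe multiplication on a curve.

\noindent{\bf Lemma 1.1.} \textit{Let $B$ be an ample and base point free line bundle on a smooth irreducible curve $C$ of positive genus.}

\textit{(1)} (\cite[Theorem 4.e.1]{G1}) \textit{Let $W\subseteq H^0(B)$ be base point free, and let $N$ be a line bundle with $h^1(N-B)\leq \dim W-2$. Then $W\otimes H^0(N)\to H^0(N+B)$ is surjective.}

\textit{(2)} (\cite[Theorems 3.c.1 and 4.b.2]{G1}) \textit{If the image of $C$ under $|B|$ is not a rational normal curve, then $H^0(B)\otimes H^0(K_C)\to H^0(K_C+B)$ is surjective. Here $\mathbb{P}^1$ counts as a rational normal curve.}

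\noindent{\bf Theorem 1.2.} \textit{Let $A$ be ample on $X$. Then $K+mA$ is base point free for $m\geq n+1$. If $n=3$ and $A^3\geq 2$, then $K+3A$ is also base point free.}

For $n=3,4$ this is \cite[Corollaries 3.2 and 4.2]{Ka}. For $n=5$ it is \cite{YZ}, and in general it is \cite{Op}.

\noindent{\bf Remark 1.2.1.} On a threefold, Riemann--Roch gives $\chi(2K)=\frac12K^3+3\chi(K)$, so $K^3$ is even. We set
\[
b=4\ \text{ if } n=3,\qquad b=n+2\ \text{ if } n\geq 4 .
\]
If $K$ is ample, Theorem 1.2 shows that $cK$ is base point free for all $c\geq b$.

\noindent{\bf Theorem 1.3.} (Yau \cite{Ya}) \textit{If $K$ is ample, then $2(n+1)\,c_2\cdot K^{n-2}\geq nK^n$.}

\noindent{\bf Observation 1.4.} \textit{For $j,k\geq 1$ we have $P_{kj}\geq P_j$ and $P_{kj}\geq kP_j-k+1$.}

This is trivial when $P_j=0$. Otherwise the addition map $|jK|^k\to|kjK|$ has finite fibres, which gives both inequalities.

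\noindent{\bf Observation 1.5.} \textit{Let $B$ be ample and base point free, and let $U\subseteq H^0(B)$ be a general subspace of dimension $n-1$. Let $C$ be the smooth irreducible curve cut out by $U$, with ideal sheaf $\cI$. Let $G$ be a line bundle on $X$.}

\textit{(1) If $H^i(G-iB)=0$ for $1\leq i\leq n-1$, then $H^0(G)\to H^0(G|_C)$ is surjective.}

\textit{(2) If $H^{i-1}(G-iB)=0$ for $2\leq i\leq n-1$, then $U\otimes H^0(G-B)\to H^0(\cI\otimes G)$ is surjective.}

Both statements follow by splitting the Koszul resolution
\[
0\to \textstyle\bigwedge^{n-1}U\otimes\cO_X(-(n-1)B)\to\dots\to U\otimes\cO_X(-B)\to\cI\to 0
\]
into short exact sequences and twisting by $G$.

\section{Multiplication maps for adjoint linear series}

\noindent{\bf Lemma 2.1.} \textit{Assume that $K$ is nef. Let $B$ be ample and base point free, and put $N=K+(n-1)B+D$. Then $H^0(N)\otimes H^0(B)\to H^0(N+B)$ is surjective in each of the following cases:}

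\textit{(i) $D$ is ample and $h^0(B-D)\leq h^0(B)-n-1$.}

\textit{(ii) $D=0$, $X$ is regular, and the image of $X$ under $|B|$ is not a variety of minimal degree.}

\noindent\textit{Proof.} Choose $U$ and $C$ as in Observation 1.5, and let $W$ be the image of $H^0(B)$ in $H^0(B|_C)$. By adjunction, $C$ has genus at least two and $N|_C=K_C+D|_C$.

\textit{Step 1: It is enough to show that $W\otimes H^0(N|_C)\to H^0((N+B)|_C)$ is surjective.} For $1\leq i\leq n-1$ we have
\[
H^i(N-iB)=H^i(K+(n-1-i)B+D)=0 .
\]
This is Kodaira vanishing, except for $i=n-1$ in case (ii), where the group is dual to $H^1(\cO_X)$. Hence every section of $N|_C$ lifts to $X$. Kodaira vanishing also gives $H^{i-1}(N+B-iB)=0$ for $2\leq i\leq n-1$. Therefore $H^0(\cI\otimes(N+B))=U\cdot H^0(N)$.

Suppose the map on $C$ is surjective. Then any section of $N+B$ agrees along $C$ with a sum of products. The difference lies in $U\cdot H^0(N)$, so it is also a sum of products.

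\textit{Step 2: Case (i).} Observation 1.5 (2) with $G=B$ gives $H^0(\cI\otimes B)=U$. Thus $\dim W=h^0(B)-n+1$. For $i\geq 1$ the bundle $B-D-iB$ is the inverse of an ample bundle, so Observation 1.5 (1) applies to $G=B-D$. By Serre duality on $C$,
\[
h^1((N-B)|_C)=h^0((B-D)|_C)\leq h^0(B-D)\leq \dim W-2 .
\]
Now apply Lemma 1.1 (1).

\textit{Step 3: Case (ii).} Since $H^1(\cO_X)=0$, Observation 1.5 (1) applies to $G=B$ and gives $W=H^0(B|_C)$. The image of $C$ under $|B|_C|$ is therefore a general curve section of the image of $X$ under $|B|$. By hypothesis it is not a rational normal curve. Now apply Lemma 1.1 (2).\QEDA

From now on $K$ is ample. For an integer $c\geq b$ we consider two numerical conditions:
\begin{align*}
(\mathrm{A}_c)&\qquad P_j\leq P_c-n-1\quad\text{for all } 0\leq j<c,\\
(\mathrm{B}_c)&\qquad P_c> cK^n+n .
\end{align*}

\noindent{\bf Lemma 2.2.} \textit{If $c\geq b$ and $(\mathrm{B}_c)$ holds, then the image $Y$ of $X$ under $|cK|$ is not a variety of minimal degree.}

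\noindent\textit{Proof.} Suppose that it is. Then $\deg Y=P_c-n>cK^n\geq 4$. A variety of minimal degree greater than four is a rational normal scroll, possibly singular \cite{EH}. So $Y$ is covered by linear spaces of dimension $n-1$.

Let $\delta$ be the degree of the finite map $f\colon X\to Y$. Choose one of these linear spaces $\Pi$ meeting the open set over which $f$ is \'etale. Let $F$ be the sum of the prime divisors of $X$ that map onto $\Pi$. Then $f_*F=\delta\,\Pi$, and hence
\[
\delta=(cK)^{n-1}\cdot F\geq c^{n-1}.
\]
Since $c^nK^n=\delta\deg Y$, we get $\deg Y\leq cK^n$. This is a contradiction.\QEDA

\noindent{\bf Corollary 2.3.} \textit{Let $c\geq b$. Then $R_kR_c=R_{k+c}$ in each of the following cases:}

\textit{(a) $k\geq nc+2$.}

\textit{(b) $k\geq (n-1)c+2$ and $(\mathrm{A}_c)$ holds.}

\textit{(c) $k=(n-1)c+1$, $X$ is regular, and $(\mathrm{B}_c)$ holds.}

\noindent\textit{Proof.} Take $B=cK$ and $D=(k-1-(n-1)c)K$ in Lemma 2.1. Then $N=kK$, and $B-D=jK$ with $j=nc+1-k$.

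In cases (a) and (b) the bundle $D$ is ample and $j<c$. If $j<0$, which is always so in case (a), the hypothesis of Lemma 2.1 (i) reads $P_c\geq n+1$. This holds because $|cK|$ defines a finite map. If $j\geq 0$, the hypothesis is part of $(\mathrm{A}_c)$. Case (c) follows from Lemma 2.1 (ii) and Lemma 2.2.\QEDA

\section{Inequalities between plurigenera}

When $p_g=0$ there is no evident injection $R_j\to R_{j+1}$, so $(\mathrm{A}_c)$ requires an argument.

\noindent{\bf Lemma 3.1.} \textit{Let $K$ be ample and $3\leq n\leq 7$. Then:}

\textit{(i) $(\mathrm{A}_b)$ and $(\mathrm{B}_b)$ hold.}

\textit{(ii) If $n\leq 5$, then $(\mathrm{A}_c)$ holds for all $c\geq b$.}

\textit{(iii) If $n=3$, then $(\mathrm{B}_7)$ holds.}

\noindent\textit{Proof.} Put $x_j=j-\frac12$ and $t_j=x_j^2$, and write $n=2s+\epsilon$ with $\epsilon\in\{0,1\}$. The Todd class of $X$ equals $e^{-K/2}\widehat{A}$. The class $\widehat{A}=1+\frac1{24}(2c_2-K^2)+\cdots$ has components only in even codimension. By Riemann--Roch and Kodaira vanishing,
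\[
P_j=x_j^{\epsilon}\,Q(t_j)\quad (j\geq 2),\qquad Q(t)=at^s+a't^{s-1}+\cdots,
\]
where
\[
a=\frac{K^n}{n!},\qquad a'=\frac{(2c_2-K^2)\cdot K^{n-2}}{24\,(n-2)!}.
\]
In particular $Q(t_j)\geq 0$ for $j\geq 2$. Theorem 1.3 and the assumption $n\leq 7$ give
\begin{equation}
a'\geq -\frac{n(n-1)}{24(n+1)}\,a\geq -\frac a4 .\tag{3.1.1}
\end{equation}

\textit{Case $n\leq 5$.} For $j\geq 3$ we have $t_j-t_{j-1}=2j-2$. Using (3.1.1) when $s=2$, we get
\[
Q(t_j)-Q(t_{j-1})\geq
\begin{cases}
2a(j-1) & \text{if } s=1,\\
4a(j-1)^3 & \text{if } s=2.
\end{cases}
\]
Since also $P_1\leq P_2$, the sequence $(P_j)_{j\geq 1}$ is nondecreasing. For $c\geq b$ the same estimate shows that $P_c-P_{c-1}$ is at least
\[
\tfrac72K^3\quad (n=3),\qquad 20K^4\quad(n=4),\qquad 46K^5\quad (n=5).
\]
Each of these numbers is at least $n+2$, because $K^3\geq 2$ when $n=3$. This proves $(\mathrm{A}_c)$, including the case $j=0$. It also proves $(\mathrm{B}_b)$ for $n=4,5$.

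For $n=3$ we have $P_c\geq a\,x_c(t_c-t_2)$. Hence
\[
P_4\geq\tfrac{35}{6}K^3>4K^3+3,\qquad P_7\geq \tfrac{130}{3}K^3>7K^3+3 .
\]
These are $(\mathrm{B}_4)$ and $(\mathrm{B}_7)$.

In the two remaining cases $Q$ is a cubic. For $i<j<b$, let $\ell$ be the affine function that agrees with $Q$ at $t_i$ and $t_b$. Newton's interpolation formula gives
\begin{equation}
Q(t_j)=\ell(t_j)-(t_j-t_i)(t_b-t_j)\bigl(a(t_i+t_j+t_b)+a'\bigr).\tag{3.1.2}
\end{equation}

\textit{Case $n=6$, $b=8$.} Take $i=4$ and $j\in\{5,6,7\}$. Since $P_4\leq P_8$, we have $\ell(t_j)\leq P_8$. Moreover $(t_j-t_4)(t_8-t_j)\geq 288$, and the last factor in (3.1.2) is at least $88a$. Therefore
\[
P_j\leq P_8-35K^6\qquad (5\leq j\leq 7).
\]
In particular $P_8\geq 35K^6$, which gives $(\mathrm{B}_8)$ and the case $j=0$ of $(\mathrm{A}_8)$. Observation 1.4 gives $P_1,P_2,P_3\leq P_6$ and $P_4\leq\frac12(P_8+1)\leq P_8-7$. This proves $(\mathrm{A}_8)$.

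\textit{Case $n=7$, $b=9$.} Take $i=3$ and $4\leq j\leq 8$. By Observation 1.4, $3P_3\leq P_9+2$. Thus $Q(t_3)=\frac25P_3$ and $Q(t_9)=\frac2{17}P_9$ are both at most $\frac2{15}(P_9+2)$, and so is $\ell(t_j)$. Moreover $(t_j-t_3)(t_9-t_j)\geq 360$, and the last factor in (3.1.2) is at least $90a$. Since $\frac72\leq x_j\leq\frac{15}2$, we obtain
\[
P_j\leq P_9+2-\tfrac{45}{2}K^7\leq P_9-20K^7\qquad(4\leq j\leq 8).
\]
In particular $P_9\geq 20K^7$. Together with $P_1,P_2,P_3\leq P_6$, this proves $(\mathrm{A}_9)$ and $(\mathrm{B}_9)$.\QEDA

\section{Property $N_0$ for pluricanonical series}

\noindent{\bf Theorem 4.1.} \textit{Let $X$ be a smooth complex projective $n$-fold with $K$ ample and $3\leq n\leq 7$. Let $b$ be as in Remark 1.2.1.}

\textit{(i) If $X$ is regular, then $lK$ is very ample and projectively normal for all $l\geq (n-1)b+1$.}

\textit{(ii) In general, $lK$ is very ample and projectively normal for all $l\geq (n-1)b+2$ with $(n,l)\neq(3,11)$.}

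\noindent\textit{Proof.} It is enough to prove $R_kR_l=R_{k+l}$ for all $k\geq l$. Write $l=ub+r$ with $0\leq r<b$, so that $u\geq n-1$. We shall choose a decomposition $l=c_1+\dots+c_u$ with all $c_i\geq b$. Put $k_i=k+c_1+\dots+c_{i-1}$. Since $R_{c_1}\cdots R_{c_u}\subseteq R_l$, it suffices to prove
\begin{equation}
R_{k_i}R_{c_i}=R_{k_i+c_i}\qquad(1\leq i\leq u).\tag{4.1.1}
\end{equation}
Whenever $c_i=b$, this follows from Corollary 2.3 (b), (c) and Lemma 3.1 (i), because $k_i\geq l$.

\textit{Case $n\leq 5$.} Take $c_1=\dots=c_{u-1}=b$ and $c_u=b+r$. Then $k_u\geq 2l-c_u$, so
\[
k_u-(n-1)c_u\geq 2l-nc_u=(n-2)(b-r)+2(u-n+1)b .
\]
The right side is at least $2$ unless $n=3$, $r=3$ and $u=2$. Outside this exception, Corollary 2.3 (b) and Lemma 3.1 (ii) give (4.1.1) for $i=u$.

In the exceptional case $l=11$, so $X$ is regular by hypothesis. Here $c_u=7$ and $k_u\geq 15$. If $k_u\geq 16$ we use Corollary 2.3 (b) again. If $k_u=15$ we use Corollary 2.3 (c) and Lemma 3.1 (iii).

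\textit{Case $n=6,7$.} Now $b=n+2$ and $u\geq 5$. Put
\[
r_1=\min(r,1),\qquad r_2=\min(r-r_1,2),\qquad r_3=r-r_1-r_2 .
\]
Take $c_1=\dots=c_{u-3}=b$, followed by $b+r_1$, $b+r_2$ and $b+r_3$. We check that Corollary 2.3 (a) applies to the last three steps. For the first two of them,
\[
k_{u-2}\geq l+2b>(n+1)b=n(b+1)+2,\qquad k_{u-1}>(n+2)b\geq n(b+2)+2 .
\]
If $r_3=0$, the last step has $c_u=b$ and has already been treated. Otherwise $r=r_3+3$ and $r_3\leq n-2$. Then
\[
k_u-nc_u\geq 2l-(n+1)c_u\geq (n-3)b+6-(n-1)r_3\geq 2n-2\geq 2 .
\]
This proves (4.1.1) in all cases.\QEDA

\noindent{\bf Remark 4.1.1.} The restriction $n\leq 7$ enters only through Lemma 3.1. The second case of the proof works for every $n\geq 6$. Thus, in any such dimension, $lK$ is projectively normal for $l\geq n(n+1)$ provided that $(\mathrm{A}_{n+2})$ holds. We have not proved this inequality for $n\geq 8$, where (3.1.1) no longer forces $Q$ to be convex.\QEDB

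\end{document}
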